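\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
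\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}

\title[Involutory Hopf algebras]{Involutory Hopf algebras and the Chevalley property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hopf algebra has the Chevalley property if tensor products of its finite-dimensional simple modules are semisimple. In characteristic zero this holds for commutative, for cocommutative, and for finite-dimensional involutory Hopf algebras. We show that it fails for involutory Hopf algebras in general, already for a module of dimension three, and that the coradical of an involutory Hopf algebra need not be a subalgebra.

Over the complex numbers, we extend Chevalley's theorem to every Hopf algebra generated by cocommutative Hopf subalgebras, finite-dimensional Kac subalgebras, and coordinate rings of algebraic groups with abelian identity component. The condition on the groups is necessary: for an affine algebraic group $G$, the free product $\OO(G)*\CC S_4$ has the Chevalley property if and only if $G^\circ$ is abelian.
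\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hopf algebra over a field of characteristic zero. Following Molnar \cite{Molnar} and Andruskiewitsch, Etingof and Gelaki \cite{AEG}, one says that $H$ has the Chevalley property if the tensor product of any two finite-dimensional simple $H$-modules is semisimple. The corresponding property of comodules means that the coradical $H_0$ is a subalgebra. It is the hypothesis of the lifting method, and its failure leads to the study of Hopf algebras generated by their coradical \cite{AC}.

Three classical families have the Chevalley property. For group algebras and enveloping algebras this is Chevalley's theorem \cite{Chevalley}. Over an algebraically closed field it extends to all cocommutative Hopf algebras, and it is trivial for affine commutative ones. Finally, a finite-dimensional Hopf algebra with $S^2=\id$ is semisimple and cosemisimple by a theorem of Larson and Radford \cite{LR1,LR2}. All these Hopf algebras are involutory, whereas the familiar counterexamples, such as quantum groups at roots of unity and Yangians \cite{CP}, are not. Some consequences of the classical theorems are known to hold for arbitrary involutory Hopf algebras: the Jacobson radical of a finite-dimensional module algebra is a submodule \cite{Linchenko}, and likewise for comodule algebras \cite{Gordienko}. This raises the question whether the identity $S^2=\id$ alone implies the Chevalley property. We have not found it treated in the literature.

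We answer this question in the negative. We then extend Chevalley's theorem to a large class of involutory Hopf algebras that need not be commutative, cocommutative or finite-dimensional, and determine which commutative Hopf algebras may be used to generate them.

The counterexamples are free products. Let $G$ be an affine algebraic group with non-abelian Lie algebra, and let $K$ be $U(\mathfrak{sl}_3)$ or the group algebra of the symmetric group $S_4$. Then $\OO(G)*K$ has a simple module $V$ of dimension three such that $\Lambda^2V$ is a submodule of $V\otimes V$ without a complement; see Theorem~\ref{thm:counter}. In this way we obtain a connected counterexample, a pointed one generated by group-like and skew-primitive elements, and a cosemisimple one. Dually, there is an involutory Hopf algebra that is generated by its coradical and is not cosemisimple; see Corollary~\ref{cor:dual}.

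The positive result is Theorem~\ref{thm:main}. A complex Hopf algebra has the Chevalley property if it is generated by cocommutative Hopf subalgebras, finite-dimensional Kac subalgebras, and quotients of Hopf algebras $\OO(G)$ with $G^\circ$ abelian. No relation between these subalgebras is assumed. Together with the counterexamples, this shows that $\OO(G)*\CC S_4$ has the Chevalley property precisely when $G^\circ$ is abelian, see Theorem~\ref{thm:dichotomy}. It also shows that an involutory Hopf algebra generated by group-like and skew-primitive elements has the Chevalley property when its group-like elements have finite order.

In this generality there is no algebraic group whose unipotent radical could be examined. Instead, we regard a simple submodule $L$ of $V\otimes W$ as a tensor in $V\otimes W\otimes L^*$ and follow the gradient flow of its Kempf--Ness function \cite{KN}. If the flow is bounded, it produces a canonical projection onto $L$. Otherwise it produces a proper subspace of one of the three factors. Both objects are defined without reference to $H$, so their invariance can be checked on each generating subalgebra separately. For groups, the use of canonical destabilizing data goes back to Kempf \cite{Kempf} and Ramanan and Ramanathan \cite{RR}; for gradient flows of convex functions on symmetric spaces, see \cite{KLM}. The new point is that these data are also respected by Hopf algebras that do not act through groups.

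Section~\ref{sec:prelim} collects facts on involutory Hopf algebras, free products and Hermitian inner products. The counterexamples are constructed in Section~\ref{sec:counter}. Section~\ref{sec:flow} studies the gradient flow attached to a tensor, and Section~\ref{sec:admissible} applies it to the Chevalley property.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

The base field $k$ has characteristic zero, and $k=\CC$ in Sections~\ref{sec:flow} and~\ref{sec:admissible}. We write $\Delta$, $\eps$ and $S$ for the structure maps of a Hopf algebra $H$, and refer to \cite{Montgomery} for the general theory. All modules are finite-dimensional left modules. A vector $t$ in an $H$-module $T$ is invariant if $at=\eps(a)t$ for all $a\in H$, and $\tau\in T^*$ is invariant if $\tau(ax)=\eps(a)\tau(x)$ for all $a\in H$ and $x\in T$. The spaces of symmetric and antisymmetric tensors in $V\otimes V$ are denoted by $\Sym^2V$ and $\Lambda^2V$.

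For a Hopf algebra $A$, put
\[
\Lie(A)=\{X\in A^*: X(ab)=X(a)\eps(b)+\eps(a)X(b)\text{ for all }a,b\in A\}.
\]
This is a Lie algebra under the commutator of the convolution product. If $A=\OO(G)$ is the coordinate ring of an affine algebraic group, then $\Lie(A)$ is the Lie algebra of $G$. The identity component of $G$ is denoted by $G^\circ$.

A Kac algebra is a finite-dimensional complex Hopf algebra with a $C^*$-algebra structure for which $\Delta$ is a $*$-homomorphism. Its counit is a $*$-homomorphism, being a character of a $C^*$-algebra. A Kac algebra is semisimple, hence involutory by \cite{LR1,LR2}.

\subsection{Involutory Hopf algebras and free products}

Let $H$ be involutory, that is, $S^2=\id$. Then the dual of a simple module is simple, and the canonical map $V\to V^{**}$ is a module isomorphism.

\begin{lemma}\label{lem:partial}
Let $H$ be involutory and $p\in\End_H(V\otimes W)$. The partial traces of $p$ over $V$ and over $W$ are module maps.
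\end{lemma}

\begin{proof}
Since $S^2=\id$, for every module $X$ the evaluation maps from $X^*\otimes X$ and $X\otimes X^*$ to $k$ are module maps, and so are the two coevaluation maps. The partial traces are composites of $p$ with these maps.
\end{proof}

\begin{lemma}\label{lem:summand}
If every simple submodule of a module $M$ is a direct summand, then $M$ is semisimple.
\end{lemma}

\begin{proof}
If $M\ne0$, write $M=L\oplus M'$ with $L$ simple. A simple submodule of $M'$ is a direct summand of $M$, hence of $M'$. The claim follows by induction on the dimension.
\end{proof}

Let $A$ and $K$ be Hopf algebras. Their free product $A*K$ as unital algebras has a unique Hopf algebra structure for which $A$ and $K$ are Hopf subalgebras. An $A*K$-module is a vector space with an action of $A$ and an action of $K$, with no compatibility required. If $A$ and $K$ are involutory, so is $A*K$, because $S^2$ is an algebra endomorphism.

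\subsection{Hermitian inner products}\label{subsec:inner}

Let $V$ be a nonzero finite-dimensional complex vector space and $\Pp(V)$ the set of Hermitian inner products on $V$, taken linear in the first variable. After a choice of basis, $\det h$ and $\Tr h$ denote the determinant and the trace of the Gram matrix of $h$.

We identify the tangent space at $h$ with the space of $h$-self-adjoint operators, an operator $A$ corresponding to the form $h(A\,\cdot,\cdot)$. The Riemannian metric is given by $\Tr(AA')$. We use the following facts; see \cite[Chapter~6]{Bhatia}. The manifold $\Pp(V)$ is complete, simply connected and of nonpositive curvature, and $\GL(V)$ acts on it by isometries. The geodesics are the curves $s\mapsto h(e^{sA}\,\cdot,\cdot)$, and any two points are joined by a unique geodesic. In particular, if $h$ and $h'$ are at distance at most $D$, then
\begin{equation}\label{eq:compare}
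e^{-D}h(v,v)\le h'(v,v)\le e^{D}h(v,v),\qquad v\in V.
\end{equation}

\section{Involutory Hopf algebras without the Chevalley property}\label{sec:counter}

\subsection{A module of dimension three}

The construction rests on the following description of the bracket of $\Lie(A)$.

\begin{lemma}\label{lem:three}
Let $A$ be a Hopf algebra and $X,Y\in\Lie(A)$ with $[X,Y]\ne0$. There is an $A$-module $V$ of dimension three such that $\Lambda^2V$ is a submodule of $V\otimes V$ and $\Sym^2V$ is not.
\end{lemma}

\begin{proof}
Let $B=k1\oplus\m$ be the commutative algebra with $\m=ka\oplus kb$ and $\m^2=0$. The map
\[
\pi:A\longrightarrow B,\qquad \pi(\phi)=\eps(\phi)1+X(\phi)a+Y(\phi)b,
\]
is an algebra map. Let $V=B$, with $A$ acting through $\pi$. Then $\phi\in A$ acts on $V\otimes V=B\otimes B$ as multiplication by
\[
(\pi\otimes\pi)\Delta(\phi)=\eps(\phi)\,1\otimes1+(n\otimes1+1\otimes n)+r,
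\]
where $n=X(\phi)a+Y(\phi)b$ and
\[
r=(XX)(\phi)\,a\otimes a+(XY)(\phi)\,a\otimes b+(YX)(\phi)\,b\otimes a+(YY)(\phi)\,b\otimes b.
\]
Multiplication by the first two summands commutes with the flip, and so preserves $\Lambda^2V$. Moreover, $\Lambda^2V\subseteq\m\otimes B+B\otimes\m$, and this space is annihilated by $r\in\m\otimes\m$. Hence $\Lambda^2V$ is a submodule.

On the other hand, the difference between $\phi\cdot(1\otimes1)$ and its flip is
\[
[X,Y](\phi)\,(a\otimes b-b\otimes a).
\]
This is nonzero for some $\phi$. Therefore $\Sym^2V$ is not a submodule.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $A$ be an involutory Hopf algebra such that $\Lie(A)$ is not abelian, and let $K$ be $U(\mathfrak{sl}_3)$ or $kS_4$. Then the involutory Hopf algebra $A*K$ has an absolutely simple module $V$ of dimension three such that $V\otimes V$ is not semisimple.
\end{theorem}

\begin{proof}
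Take $V$ as in Lemma~\ref{lem:three} and identify it with $k^3$. Let $\mathfrak{sl}_3$ act by the vector representation, or let $S_4$ act as the group of rotations of the cube. In both cases $V$ is an absolutely simple $K$-module. Since $K$ is cocommutative, $V\otimes V=\Lambda^2V\oplus\Sym^2V$ as $K$-modules. We have
\begin{equation}\label{eq:disjoint}
\Hom_K(\Sym^2V,\Lambda^2V)=0.
\end{equation}
For $\mathfrak{sl}_3$, the two modules are simple of different dimensions. For $S_4$, take the classes of $1$, $(12)$, $(12)(34)$, $(123)$, $(1234)$, of sizes $1,6,3,8,6$. The characters of $\Lambda^2V$ and $\Sym^2V$ are $(3,-1,-1,0,1)$ and $(6,2,2,0,0)$, and these are orthogonal.

Now $\Lambda^2V$ is an $A*K$-submodule of $V\otimes V$. A $K$-stable complement is the graph of a $K$-linear map $\Sym^2V\to\Lambda^2V$, so it equals $\Sym^2V$ by \eqref{eq:disjoint}. As $\Sym^2V$ is not $A$-stable, the submodule $\Lambda^2V$ has no complement.
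\end{proof}

\subsection{Examples and the dual statement}

\begin{example}\label{ex:connected}
Let $A=k[x,y,z]$, where $x$ and $y$ are primitive and
\[
\Delta(z)=z\otimes1+1\otimes z+x\otimes y.
\]
This is the coordinate ring of the Heisenberg group. The Hopf algebra $A*U(\mathfrak{sl}_3)$ is finitely presented and involutory. It is connected, being generated by two connected Hopf subalgebras. By Theorem~\ref{thm:counter}, it does not have the Chevalley property.
\end{example}

\begin{example}\label{ex:pointed}
Let $A=k[g^{\pm1},y]$, where $g$ is group-like and $\Delta(y)=y\otimes1+g\otimes y$. This is the coordinate ring of the group of affine transformations of the line. Then $A*kS_4$ is involutory and is generated by group-like elements and one skew-primitive element. It does not have the Chevalley property.
\end{example}

\begin{example}\label{ex:cosemisimple}
Let $\OO(U_n^+)$ be the complex algebra generated by the entries of two $n\times n$ matrices $u$ and $\bar u$, subject to $u^{-1}=\bar u^{\mathsf t}$ and $\bar u^{-1}=u^{\mathsf t}$. It is an involutory Hopf algebra for which $u$ and $\bar u$ are multiplicative matrices. It is cosemisimple, since it is the Hopf algebra of a compact quantum group \cite{Wang}. Every multiplicative $n\times n$ matrix $v$ over an involutory Hopf algebra $H$ defines a Hopf algebra map $\OO(U_n^+)\to H$, by $u\mapsto v$ and $\bar u\mapsto S(v)^{\mathsf t}$.

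Let $H$ be as in Example~\ref{ex:pointed} with $k=\CC$, and let $\sigma,\tau$ generate $S_4$. For $n\ge4$, the block diagonal matrix
\[
v=\operatorname{diag}\left(\begin{pmatrix}g&y\\0&1\end{pmatrix},\sigma,\tau,1,\ldots,1\right)
\]
gives a surjection $\OO(U_n^+)\to H$. Thus $\OO(U_n^+)$ does not have the Chevalley property for $n\ge4$.
\end{example}

\begin{corollary}\label{cor:dual}
There is an involutory Hopf algebra that is generated as an algebra by two simple subcoalgebras of dimension nine and is not cosemisimple. In particular, its coradical is not a subalgebra.
\end{corollary}

\begin{proof}
Let $H=A*K$ and $V$ be as in Theorem~\ref{thm:counter}, and let $C$ be the span of the matrix coefficients of $V$ in the finite dual $H^\circ$. Then $C$ and $S(C)$ are simple subcoalgebras of dimension nine. As $H^\circ$ is involutory, they generate a Hopf subalgebra $H'$. The module $V\otimes V$ is an $H'$-comodule whose subcomodules are the $H$-submodules. Hence $H'$ is not cosemisimple. Since $H'$ is generated by its coradical, the coradical cannot be a subalgebra.
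\end{proof}

\begin{remark}
Since $\Lambda^2V$ is a subcomodule of $V\otimes V$, the Hopf algebra $H'$ is an involutory quotient of Manin's universal Hopf algebra of the polynomial ring in three variables \cite{Manin}. The comodules of Manin's Hopf algebra, which is not involutory, are studied in \cite{RV}.
\end{remark}

\section{The gradient flow of a tensor}\label{sec:flow}

In this section $V_1,V_2,V_3$ are complex vector spaces of finite dimensions $n_i\ge1$, and $t$ is a nonzero element of $T=V_1\otimes V_2\otimes V_3$. For $A\in\End(V_i)$, let $A^{(i)}$ be the operator on $T$ that acts by $A$ on the $i$th factor. For a triple $A=(A_1,A_2,A_3)$ with $A_i\in\End(V_i)$, put $\widehat A=\sum_iA_i^{(i)}$.

\subsection{Balanced inner products and vanishing subspaces}

Let $\Pp=\Pp(V_1)\times\Pp(V_2)\times\Pp(V_3)$. A point $h=(h_1,h_2,h_3)$ of $\Pp$ defines an inner product $\langle\cdot,\cdot\rangle_h$ on $T$. Define $t^h\in T^*$ and $\mu_i(h)\in\End(V_i)$ by
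\begin{equation}\label{eq:mu}
t^h(x)=\frac{\langle x,t\rangle_h}{\langle t,t\rangle_h},
\qquad
\Tr\bigl(\mu_i(h)A\bigr)=t^h\bigl(A^{(i)}t\bigr)\quad\text{for all }A\in\End(V_i).
\end{equation}
Thus $\mu_i(h)$ is the partial trace, over the other two factors, of the orthogonal projection $x\mapsto t^h(x)t$. It is $h_i$-self-adjoint and positive semidefinite, with trace one. We call $h$ \emph{balanced} if $\mu_i(h)=n_i^{-1}\id$ for $i=1,2,3$. The Kempf--Ness function of $t$ is
\[
f(h)=\log\langle t,t\rangle_h-\sum_{i=1}^3\frac1{n_i}\log\det h_i .
\]
The next two lemmas are standard, see \cite{KN,KLM}. We include the proofs.

\begin{lemma}\label{lem:convex}
The function $f$ is convex along geodesics, and its gradient at $h$ is the triple $\bigl(\mu_i(h)-n_i^{-1}\id\bigr)_i$. If $h$ and $h'$ are balanced, then $t^h=t^{h'}$.
\end{lemma}

\begin{proof}
Let $A$ be a tangent vector at $h$. Write $t=\sum_\lambda t_\lambda$ as a sum of eigenvectors of the self-adjoint operator $\widehat A$ with distinct eigenvalues $\lambda$. Along the geodesic with initial velocity $A$, the inner product on $T$ is $\langle e^{s\widehat A}\,\cdot,\cdot\rangle_h$. Up to a constant, $f$ is therefore given by
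\[
\log\sum_\lambda e^{s\lambda}\langle t_\lambda,t_\lambda\rangle_h-s\sum_i\frac{\Tr A_i}{n_i}.
\]
The derivative at $s=0$ is $\sum_i\Tr\bigl((\mu_i(h)-n_i^{-1}\id)A_i\bigr)$. The second derivative is the variance of $\lambda$ for weights proportional to $e^{s\lambda}\langle t_\lambda,t_\lambda\rangle_h$. It is nonnegative, and vanishes only if $t$ is an eigenvector of $\widehat A$.

Suppose that $h$ and $h'$ are balanced, and choose $A$ such that the geodesic reaches $h'$ at $s=1$. The derivative vanishes at $s=0$ and $s=1$, hence on the whole interval. Thus $\widehat At=\lambda t$ for some real $\lambda$, and $\langle x,t\rangle_{h'}=e^\lambda\langle x,t\rangle_h$ for all $x\in T$. This gives $t^{h'}=t^h$.
\end{proof}

The gradient of $f$ is bounded and $\Pp$ is complete. Hence the flow $\varphi_s$ of $-\nabla f$ is defined for all $s\ge0$. Write $\varphi_s(h)_i$ for the $i$th component of $\varphi_s(h)$. Since the components of the gradient have trace zero, $\det\varphi_s(h)_i$ does not depend on $s$.

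\begin{lemma}\label{lem:flow}
The distance between $\varphi_s(h)$ and $\varphi_s(h')$ is a nonincreasing function of $s$. The closure of a bounded trajectory contains a balanced point. If a balanced point exists, then every trajectory is bounded.
\end{lemma}

\begin{proof}
Let $c:[0,1]\to\Pp$ be the geodesic from $\varphi_s(h)$ to $\varphi_s(h')$. By the first variation formula, the derivative of half the squared distance is $(f\circ c)'(0)-(f\circ c)'(1)$. This is nonpositive by convexity.

Along a bounded trajectory $f$ is bounded below, so $\int_0^\infty\|\nabla f(\varphi_s(h))\|^2ds$ is finite. Hence the gradient tends to zero along some sequence of points of the trajectory, and any limit point of this sequence is balanced. Finally, a balanced point is fixed by the flow, so the last assertion follows from the first.
\end{proof}

\begin{definition}\label{def:vanishing}
A subspace $U\subseteq V_i$ is a \emph{vanishing subspace} of $t$ if there are $h\in\Pp$ and sequences $s_j\ge0$, $c_j>0$ such that
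\begin{equation}\label{eq:vanishing}
U=\Bigl\{v\in V_i:\lim_{j\to\infty}c_j\,\varphi_{s_j}(h)_i(v,v)=0\Bigr\}.
\end{equation}
\end{definition}

By Lemma~\ref{lem:flow} and \eqref{eq:compare}, the right-hand side of \eqref{eq:vanishing} depends on the two sequences but not on $h$. We may therefore compute a given vanishing subspace from any convenient initial point.

\begin{proposition}\label{prop:alternative}
If there is no balanced point, then $t$ has a vanishing subspace $U\subseteq V_i$ with $0\ne U\ne V_i$, for some $i$.
\end{proposition}

\begin{proof}
Fix $h\in\Pp$. Its trajectory is unbounded by Lemma~\ref{lem:flow}. A set of inner products with fixed determinant and bounded trace is relatively compact. So there are an index $i$ and a sequence $s_j$ such that $\Tr\varphi_{s_j}(h)_i\to\infty$. Let $c_j$ be the inverse of this trace. After passing to a subsequence, $c_j\varphi_{s_j}(h)_i$ converges to a positive semidefinite form of trace one. Its determinant is $\lim_jc_j^{n_i}\det h_i=0$. The radical of this form is thus nonzero and proper, and it is the subspace \eqref{eq:vanishing}.
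\end{proof}

\subsection{Two sources of invariance}

The first source is the stabilizer of $t$.

\begin{lemma}\label{lem:symmetry}
Let $U\subseteq V_i$ be a vanishing subspace of $t$.
\begin{enumerate}
\item Let $g=g_1\otimes g_2\otimes g_3$, where $g_l\in\GL(V_l)$, and suppose that $gt=t$. Then $g_iU=U$, and $t^h\circ g=t^h$ for every balanced $h$.
\item Let $A=(A_1,A_2,A_3)$ satisfy $\widehat At=0$. Then $A_iU\subseteq U$, and $t^h\circ\widehat A=0$ for every balanced $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in\Pp$, let $hg$ be the point with components $h_l(g_l\,\cdot,g_l\,\cdot)$. The map $h\mapsto hg$ is an isometry. Since $gt=t$, it changes $f$ by a constant. It therefore commutes with the flow and preserves the set of balanced points. We obtain
\[
\varphi_s(h)_i(g_iv,g_iv)=\varphi_s(hg)_i(v,v).
\]
As \eqref{eq:vanishing} does not depend on the initial point, $g_iU=U$. If $h$ is balanced, then $t^h\circ g=t^{hg}=t^h$ by Lemma~\ref{lem:convex}. This proves (1). For (2), apply (1) to $g_l=e^{sA_l}$ and differentiate at $s=0$.
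\end{proof}

The second source does not involve a group. Let $C$ be a finite-dimensional $C^*$-algebra acting unitally on each $V_i$. Denote by $\Pp^C$ the set of $h\in\Pp$ such that
\begin{equation}\label{eq:star}
h_i(av,w)=h_i(v,a^*w)\qquad(a\in C,\ v,w\in V_i,\ i=1,2,3).
\end{equation}
This set is nonempty, because every $C$-module admits an inner product satisfying \eqref{eq:star}.

\begin{lemma}\label{lem:star}
Suppose that $\mu_i(h)$ is $C$-linear for all $h\in\Pp^C$ and all $i$. Then the flow preserves $\Pp^C$, and every vanishing subspace of $t$ is a $C$-submodule. If a balanced point exists, then $\Pp^C$ contains one.
\end{lemma}

\begin{proof}
The set $\Pp^C$ is the intersection of $\Pp$ with the real vector space of triples of Hermitian forms satisfying \eqref{eq:star}. It is thus a closed submanifold of $\Pp$. By hypothesis, the forms $h_i\bigl((\mu_i(h)-n_i^{-1}\id)\,\cdot,\cdot\bigr)$ satisfy \eqref{eq:star} for $h\in\Pp^C$. So the gradient is tangent to $\Pp^C$, and the flow preserves $\Pp^C$.

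Every $h\in\Pp^C$ satisfies $h_i(av,av)\le\|a\|^2h_i(v,v)$ for $a\in C$ and $v\in V_i$. Choosing the initial point in \eqref{eq:vanishing} in $\Pp^C$, we see that vanishing subspaces are submodules. The last assertion follows by applying Lemma~\ref{lem:flow} to a trajectory in $\Pp^C$.
\end{proof}

\section{Admissible Hopf algebras}\label{sec:admissible}

The Chevalley property does not pass to free products, as Theorem~\ref{thm:counter} shows. We introduce a stronger property that does.

\subsection{A criterion for the Chevalley property}

\begin{definition}\label{def:admissible}
An involutory complex Hopf algebra $H$ is \emph{admissible} if the following hold for all $H$-modules $V_1,V_2,V_3$ and every nonzero invariant $t\in V_1\otimes V_2\otimes V_3$:
\begin{itemize}
\item[(A1)] every vanishing subspace of $t$ is an $H$-submodule;
\item[(A2)] if $h$ is balanced, then $t^h$ is invariant.
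\end{itemize}
\end{definition}

By Lemma~\ref{lem:convex}, it suffices to check (A2) for one balanced point.

\begin{proposition}\label{prop:generate}
Let $H$ be generated as an algebra by the images of a family of Hopf algebra maps $H_\alpha\to H$. If every $H_\alpha$ is admissible, then so is $H$.
\end{proposition}

\begin{proof}
The algebra map $S^2$ fixes the generators, so $H$ is involutory. An $H$-invariant tensor $t$ is invariant under each $H_\alpha$. Its vanishing subspaces and balanced points do not depend on the module structures. Finally, the elements of $H$ preserving a given subspace form a subalgebra, and so do the elements $a$ with $t^h\circ a=\eps(a)t^h$.
\end{proof}

\begin{proposition}\label{prop:chevalley}
An admissible Hopf algebra has the Chevalley property.
\end{proposition}

\begin{proof}
Let $V$ and $W$ be simple modules and $L$ a simple submodule of $V\otimes W$. Choose a basis $(\ell_j)$ of $L$ with dual basis $(\ell^j)$. The tensor
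\[
t=\sum_j\ell_j\otimes\ell^j\in V\otimes W\otimes L^*
\]
is nonzero and invariant. The three factors are simple. By (A1) and Proposition~\ref{prop:alternative}, there is a balanced point $h$. By (A2), the functional $t^h$ is invariant, so it corresponds to a module map $\pi:V\otimes W\to L^{**}=L$. We have $\Tr(\pi|_L)=t^h(t)=1$. Hence $\pi|_L$ is an automorphism of $L$, and $V\otimes W=L\oplus\ker\pi$. Now apply Lemma~\ref{lem:summand}.
\end{proof}

\subsection{Cocommutative Hopf algebras and Kac algebras}

\begin{proposition}\label{prop:cocommutative}
Every cocommutative complex Hopf algebra is admissible.
\end{proposition}

\begin{proof}
Such a Hopf algebra is involutory. By the Cartier--Kostant theorem \cite[Section~5.6]{Montgomery}, it is generated by its group-like and primitive elements. These act on $V_1\otimes V_2\otimes V_3$ as in parts (1) and (2) of Lemma~\ref{lem:symmetry}, respectively.
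\end{proof}

\begin{proposition}\label{prop:kac}
Every Kac algebra $K$ is admissible.
\end{proposition}

\begin{proof}
Let $t\in T=V_1\otimes V_2\otimes V_3$ be nonzero and invariant, and let $h\in\Pp^K$. Since $\Delta$ is a $*$-homomorphism, $T$ is a $*$-representation for $\langle\cdot,\cdot\rangle_h$. For $a\in K$ and $x\in T$,
\[
\langle ax,t\rangle_h=\langle x,a^*t\rangle_h=\eps(a)\langle x,t\rangle_h .
\]
Thus $t^h$ is invariant, and the projection $x\mapsto t^h(x)t$ is $K$-linear. Each $\mu_i(h)$ is obtained from this projection by two partial traces, each taken over an outer tensor factor. By Lemma~\ref{lem:partial}, $\mu_i(h)$ is $K$-linear. Hence Lemma~\ref{lem:star} applies with $C=K$. It gives (A1). It also shows that a balanced point, if one exists, can be chosen in $\Pp^K$, and (A2) follows.
\end{proof}

\subsection{Commutative Hopf algebras}

Let $G$ be a complex affine algebraic group with $G^\circ$ abelian. Put $\g=\Lie(G)$ and $F=G/G^\circ$. The formula $\xi\gamma=\xi\circ\Ad_\gamma$ defines a right action of $G$ on $\g^*$, which factors through the finite group $F$.

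Let $V$ be an $\OO(G)$-module. Then $V=\bigoplus_{\gamma\in G}V_\gamma$, where $V_\gamma$ is annihilated by a power of the maximal ideal of $\gamma$. The local coordinates $X\mapsto\exp(X)\gamma$ identify the completed local ring at $\gamma$ with the ring of formal power series on $\g$. Each $\xi\in\g^*$ therefore acts on each $V_\gamma$, and we denote the resulting operator on $V$ by $N_\xi$. The image of $\OO(G)$ in $\End(V)$ is generated by the operators $N_\xi$ and the projections onto the $V_\gamma$.

\begin{lemma}\label{lem:tensor}
For $\OO(G)$-modules $V$ and $W$, we have $V_\gamma\otimes W_\delta\subseteq(V\otimes W)_{\gamma\delta}$. On this subspace, $N_\xi$ acts as $N_\xi\otimes\id+\id\otimes N_{\xi\gamma}$.
\end{lemma}

\begin{proof}
Since $G^\circ$ is abelian, $\exp(X)\gamma\exp(Y)\delta=\exp(X+\Ad_\gamma Y)\gamma\delta$ for $X,Y\in\g$. Hence multiplication pulls the coordinate $\xi$ at $\gamma\delta$ back to the function $\xi(X)+(\xi\gamma)(Y)$.
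\end{proof}

The operators $N_\xi$ act on tensor products as twisted derivations, so Lemma~\ref{lem:symmetry} does not apply to them directly. We remove the twist by passing to a larger tensor that has the same flow.

\begin{proposition}\label{prop:commutative}
If $G^\circ$ is abelian, then $\OO(G)$ is admissible.
\end{proposition}

\begin{proof}
Let $t\in T=V_1\otimes V_2\otimes V_3$ be nonzero and invariant. For $\gamma=(\gamma_1,\gamma_2,\gamma_3)\in G^3$, put $T(\gamma)=\bigotimes_i(V_i)_{\gamma_i}$, and let $t_\gamma$ be the component of $t$ in $T(\gamma)$. By Lemma~\ref{lem:tensor}, $N_\xi$ preserves $T(\gamma)$ and acts on it as
\begin{equation}\label{eq:twisted}
N_\xi^{(1)}+N_{\xi\gamma_1}^{(2)}+N_{\xi\gamma_1\gamma_2}^{(3)}.
\end{equation}
The invariance of $t$ means that $t_\gamma=0$ unless $\gamma_1\gamma_2\gamma_3=1$, and that $N_\xi t_\gamma=0$ for all $\xi$ and $\gamma$.

Let $C$ be the $C^*$-algebra of functions on a finite subset of $G$ containing the supports of the $V_i$, acting through the gradings. Then $\Pp^C$ consists of those $h$ for which the three gradings are orthogonal. Let $h\in\Pp^C$. A triple $\gamma$ with $t_\gamma\ne0$ is determined by any two of its entries. Hence, for $A\in\End(V_i)$,
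\begin{equation}\label{eq:free}
\langle A^{(i)}t,t\rangle_h=\sum_\gamma\langle A^{(i)}t_\gamma,t_\gamma\rangle_h .
\end{equation}
(This is the familiar property of tensors with free support; see \cite{Franz}.) The right-hand side depends only on the diagonal blocks of $A$, so $\mu_i(h)$ preserves the grading. By Lemma~\ref{lem:star}, the flow preserves $\Pp^C$ and the vanishing subspaces of $t$ are graded. Moreover, a balanced point, if one exists, can be chosen in $\Pp^C$.

Let $\CC F$ have the orthonormal basis $(e_x)_{x\in F}$, and put $\widetilde V_i=V_i\otimes\CC F$. Identify $\bigotimes_i\widetilde V_i$ with $T\otimes(\CC F)^{\otimes3}$. For $x\in F$, define a linear map $\iota_x$ from $T$ to this space by
\[
\iota_x(v)=v\otimes e_x\otimes e_{x\gamma_1}\otimes e_{x\gamma_1\gamma_2},\qquad v\in T(\gamma),
\]
and set $\widetilde t=\sum_{x\in F}\iota_x(t)$. For $\xi\in\g^*$, define $A_i\in\End(\widetilde V_i)$ by
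\[
A_i(v\otimes e_x)=N_{\xi x}v\otimes e_x .
\]
It follows from \eqref{eq:twisted} that
\begin{equation}\label{eq:untwist}
\widehat A\circ\iota_x=\iota_x\circ N_{\xi x}.
\end{equation}
In particular, $\widehat A\,\widetilde t=0$.

We next compare the flows of $t$ and $\widetilde t$. For $h\in\Pp^C$, let $\widetilde h_i$ be the tensor product of $h_i$ with the inner product of $\CC F$. Let $B\in\End(V_i)$ and $E\in\End(\CC F)$. The pair $(x,\gamma)$ indexing a nonzero summand $\iota_x(t_\gamma)$ of $\widetilde t$ is determined by its degrees and basis vectors in any two of the three factors. Thus only diagonal terms contribute to $\langle(B\otimes E)^{(i)}\widetilde t,\widetilde t\,\rangle_{\widetilde h}$. For fixed $\gamma$, the basis vector of $\CC F$ in the $i$th factor runs once through all the $e_y$ as $x$ varies. With \eqref{eq:free}, this gives
\[
\langle(B\otimes E)^{(i)}\widetilde t,\widetilde t\,\rangle_{\widetilde h}=\Tr(E)\,\langle B^{(i)}t,t\rangle_h .
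\]
Denote by $\widetilde\mu_i$ and $\widetilde\varphi_s$ the objects attached to $\widetilde t$. By \eqref{eq:mu},
\[
\widetilde\mu_i(\widetilde h)-\frac{\id}{n_i|F|}=\frac1{|F|}\Bigl(\mu_i(h)-\frac{\id}{n_i}\Bigr)\otimes\id .
\]
Consequently, $\widetilde h$ is balanced for $\widetilde t$ whenever $h$ is balanced for $t$, and
\begin{equation}\label{eq:same-flow}
\widetilde\varphi_{|F|s}(\widetilde h)=\widetilde{\varphi_s(h)},\qquad h\in\Pp^C,\ s\ge0.
\end{equation}

Let $U\subseteq V_i$ be a vanishing subspace of $t$. By \eqref{eq:same-flow}, $U\otimes\CC F$ is a vanishing subspace of $\widetilde t$. It is stable under $A_i$ by Lemma~\ref{lem:symmetry}(2). Applying $A_i$ to $U\otimes e_1$, we get $N_\xi U\subseteq U$. Since $U$ is graded and $\xi$ is arbitrary, $U$ is a submodule. This proves (A1).

Finally, let $h\in\Pp^C$ be balanced. For $v\in T$ we have $\langle\iota_1(v),\widetilde t\,\rangle_{\widetilde h}=\langle v,t\rangle_h$. By \eqref{eq:untwist} and Lemma~\ref{lem:symmetry}(2),
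\[
\langle N_\xi v,t\rangle_h=\langle\widehat A\,\iota_1(v),\widetilde t\,\rangle_{\widetilde h}=0 .
\]
So $t^h\circ N_\xi=0$ for all $\xi$. Also, $t^h$ vanishes on $T(\gamma)$ unless $\gamma_1\gamma_2\gamma_3=1$. Therefore $t^h$ is invariant, and (A2) holds.
\end{proof}

\subsection{The Chevalley property}

\begin{theorem}\label{thm:main}
Let $H$ be a complex Hopf algebra. Suppose that $H$ is generated as an algebra by a family of Hopf subalgebras, each of which is
\begin{itemize}
\item[(i)] cocommutative, or
\item[(ii)] isomorphic to a Kac algebra, or
\item[(iii)] a quotient of $\OO(G)$, for an affine algebraic group $G$ with $G^\circ$ abelian.
\end{itemize}
Then $H$ has the Chevalley property.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:generate}, \ref{prop:cocommutative}, \ref{prop:kac} and \ref{prop:commutative}, $H$ is admissible. Apply Proposition~\ref{prop:chevalley}.
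\end{proof}

The restriction on $G$ in (iii) cannot be weakened.

\begin{theorem}\label{thm:dichotomy}
For a complex affine algebraic group $G$, the following are equivalent:
\begin{enumerate}
\item $G^\circ$ is abelian;
\item $\OO(G)$ is admissible;
\item $\OO(G)*K$ has the Chevalley property for every cocommutative Hopf algebra $K$;
\item $\OO(G)*\CC S_4$ has the Chevalley property.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:commutative} shows that (1) implies (2). By Propositions~\ref{prop:generate}, \ref{prop:chevalley} and \ref{prop:cocommutative}, (2) implies (3). Clearly (3) implies (4). If (4) holds, then $\Lie(G)$ is abelian by Theorem~\ref{thm:counter}, and hence so is $G^\circ$.
\end{proof}

\begin{corollary}\label{cor:pointed}
Let $H$ be an involutory complex Hopf algebra generated by group-like and skew-primitive elements. If every group-like element of $H$ has finite order, then $H$ has the Chevalley property.
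\end{corollary}

\begin{proof}
After multiplication by a group-like element, a skew-primitive generator $y$ satisfies $\Delta(y)=y\otimes1+g\otimes y$, with $g$ group-like of some order $m$. Since $y=S^2(y)=g^{-1}yg$, the elements $g$ and $y$ commute. They therefore generate a quotient of the Hopf algebra $\CC[g,y]/(g^m-1)$. This is the coordinate ring of $\mathbb G_a\rtimes\mu_m$, whose identity component is $\mathbb G_a$. The group algebra of the group-like elements is cocommutative, so Theorem~\ref{thm:main} applies.
\end{proof}

Example~\ref{ex:pointed} shows that the hypothesis on the orders cannot be dropped. Example~\ref{ex:connected} shows the same for the hypothesis on the generators.

\begin{example}
Let $F_1,\ldots,F_r$ be finite groups. A module over $\OO(F_1)*\cdots*\OO(F_r)$ is a vector space with $r$ unrelated gradings, the $j$th one by $F_j$. It is simple if it is nonzero and no nonzero proper subspace is graded for all of them. By Theorem~\ref{thm:main}, in a tensor product of two simple modules, every subspace that is graded for all $r$ product gradings has a complement with the same property. For abelian $F_j$ this is Chevalley's theorem for the free product of the character groups.
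\end{example}

\begin{remark}
Two questions are not decided here. First, the proof of Proposition~\ref{prop:kac} uses the $C^*$-structure, and we do not know whether every finite-dimensional semisimple complex Hopf algebra is admissible. By Example~\ref{ex:cosemisimple}, Hopf algebras of compact quantum groups of Kac type need not be. Second, the examples of Section~\ref{sec:counter} come from free products, and we do not know whether a noetherian involutory Hopf algebra in characteristic zero can fail to have the Chevalley property.
\end{remark}

\end{document}
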